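# Sharp nonlinear smoothing for the Davey–Stewartson system on ℝ², with subpolynomial growth in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the elliptic–elliptic Davey–Stewartson system with data in $H^s(\mathbb R^2)$, $s>0$, we determine exactly how many derivatives the nonlinear part of the solution gains. The gain is $\min(2s,1)$, endpoint included, with one exception: at $s=\frac12$ the endpoint is attained if and only if $2c_1+c_2=0$. We also bound the nonlinear part for long times, optimally up to a subpolynomial factor, without assuming scattering or any sign condition.

## 1. Introduction

Eliminating the mean flow from the elliptic–elliptic Davey–Stewartson system gives

$$
iu_t+\Delta u=F(u):=u\,m(D)|u|^2,\qquad m(\xi)=c_1+c_2\frac{\xi_1^2}{|\xi|^2},\qquad u(0)=u_0, \tag{1}
$$

on $\mathbb R^2$, with $c_1,c_2\in\mathbb R$. The case $c_2=0$ is the cubic NLS. An *$H^s$ solution* on a compact interval $I$ is a solution of the Duhamel equation in $C(I;H^s)\cap L^4(I\times\mathbb R^2)$. Its nonlinear part is
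$$\mathcal N(t)=u(t)-e^{it\Delta}u_0 .$$

### Known results

Başakoğlu [1] assumed $c_1+c_2>0$, $s>\frac12$, $a<\min(\frac12,s-\frac12)$ and $\|u(t)\|_{H^s}\lesssim\langle t\rangle^\beta$. He proved that $\mathcal N\in C_tH^{s+a}$ and
$$\|\mathcal N(t)\|_{H^{s+a}}\lesssim\langle t\rangle^{1+\beta(3+2/s)}.\tag{2}$$

For the cubic NLS, smoothing was proved by Bourgain [3], Keraani–Vargas [10] and Bona–Ponce–Saut–Sparber [2]. The best range I know of is due to Correia–Oliveira–Silva [5]: $s>0$ and $a<\min(2s,1)$, locally in time. They do not treat the endpoint or claim optimality.

Global $L^4_{t,x}$ bounds hold in the defocusing case by Dodson [6] for NLS and by Rosenzweig [13] for (1). Rosenzweig treats $(c_1,c_2)=(1,-1)$, and $(-1,-1)$ below the ground state mass, and remarks that the argument extends to other coefficients. For solutions that are bounded in $H^1$ but need not scatter, the bounds on higher Sobolev norms that I know of are polynomial in time, even for NLS; see [4, 14] and the discussion in [11].

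### New results

Call $(s,a)$ *admissible* if $a\le\min(2s,1)$ and, in case $(s,a)=(\frac12,1)$, also $2c_1+c_2=0$.

**Theorem 1 (the exact range).** *Let $(c_1,c_2)\ne(0,0)$, $s>0$ and $a\ge0$.*

*(a) If $(s,a)$ is admissible, every $H^s$ solution on $[0,T]$ satisfies $\mathcal N\in C([0,T];H^{s+a})$.*

*(b) Otherwise, for all $u_0$ in a dense $G_\delta$ subset of a small ball about $0$ in $H^s$, the solution is global and $\sup_{0\le t\le T}\|\mathcal N(t)\|_{H^{s+a}}=\infty$ for every $T>0$.*

**Theorem 2 (long times).** *Let $0<\sigma\le s$, $0\le a\le\min(2s,1)$ and $(s,a)\ne(\frac12,1)$. Let $u$ be an $H^s$ solution on $[0,T]$, and put*
$$\Lambda=1+\sup_{0\le t\le T}\|u(t)\|_{H^\sigma}^{1/\sigma},\qquad S=\|u\|_{L^4([0,T]\times\mathbb R^2)}^4 .$$
*Then $S\le C(1+T\Lambda^2)$ and*
$$\sup_{0\le t\le T}\|\mathcal N(t)\|_{H^{s+a}}\le C\Lambda^{s+a}\exp\big(C\log^{2/3}(2+S)\big).\tag{3}$$
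*Here $C$ depends only on $s,\sigma,a,c_1,c_2$ and an upper bound for $\|u_0\|_{H^s}$.*

**Corollary 3.** *Let $s,a$ be as in Theorem 2, and in (i)–(iii) let $u$ be a global $H^s$ solution.*

*(i) If $\|u(t)\|_{H^s}\lesssim\langle t\rangle^\beta$ with $\beta\ge0$, then $\|\mathcal N(t)\|_{H^{s+a}}\lesssim_\varepsilon\langle t\rangle^{\beta(1+a/s)+\varepsilon}$ for every $\varepsilon>0$.*

*(ii) If $u$ is bounded in $H^\sigma$ for some $\sigma\in(0,s]$, then*
$$\|u(t)\|_{H^s}+\|\mathcal N(t)\|_{H^{s+a}}\le C\exp\big(C\log^{2/3}(2+|t|)\big).\tag{4}$$

*(iii) If $u\in L^4(\mathbb R\times\mathbb R^2)$, as in the cases covered by [6, 13], then $\sup_t\|\mathcal N(t)\|_{H^{s+a}}<\infty$.*

*(iv) If $c_1\ge0$, $c_1+c_2\ge0$ and $s>\frac12$, then every $H^s$ solution is global and satisfies (4) with $a=1$. No a priori bound is assumed.*

Part (i) replaces the exponent $1+\beta(3+2/s)$ in (2) by $\beta(1+a/s)+\varepsilon$. Interpolation and mass conservation give
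$$\|u(t)\|_{H^s}^{1+a/s}\lesssim1+\|\mathcal N(t)\|_{H^{s+a}}.$$
So for $\sigma=s$ the bound (3) is matched from below, apart from the subpolynomial factor. I do not claim that this factor is necessary.

To my knowledge, the endpoint classification in Theorem 1 and the bounds (3) and (4) for nonscattering solutions are new even for the cubic NLS.

An example in [1, §4] is said to show that half a derivative is the largest possible gain. It uses a lower bound $N^{-1}$ for a convolution $\chi_{Q_1}*\chi_{Q_2}*\chi_{Q_2}$. That convolution is at most $|Q_1||Q_2|\sim N^{-3/2}$, so the example does not conflict with Theorem 1.

**Method.** The basic tool is a bilinear virial identity of Planchon–Vega type [12], applied to frequency pieces of the nonlinear solution as in Ifrim–Tataru [9]. Induction on frequency over long time intervals is an idea of Dodson [6]. Su–Zhao [15] and Wang [16, 17] recently developed long-time bilinear estimates of this kind, with band-limited weights, to prove global results for NLS. We use these ideas in a form that has no logarithmic loss, uses only the mass, and handles the nonlocal operator $m(D)$.

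## 2. Preliminaries

The letters $K,L,M,N$ denote dyadic numbers. The smooth Littlewood–Paley operator $P_{\le N}$ has a real symbol equal to $1$ on $|\xi|\le N$ and supported in $|\xi|\le2N$. Put $P_N=P_{\le N}-P_{\le N/2}$.

For $e\in\{\pm e_1,\pm e_2\}$, fix multipliers $\Pi_{N,e}=\pi_e(D/N)$. Here $\pi_e\in C_c^\infty$ is supported in $\xi\cdot e\ge\frac14$, and $\sum_e\pi_e=1$ on $\frac12\le|\xi|\le2$. All these operators have kernels uniformly bounded in $L^1$.

The operator $m(D)$ is bounded on $L^p$ for $1<p<\infty$ and preserves real functions. The fractional Leibniz rule gives, for $r\ge0$,
$$
\|F(u)\|_{L^{4/3}_tW^{r,4/3}}\lesssim\|u\|_{L^4_{t,x}}^2\|u\|_{L^4_tW^{r,4}},\qquad
\|F(u)\|_{L^1_tH^r}\lesssim\|u\|_{L^3_tW^{r,6}}^3.\tag{5}
$$

We use the standard local theory that follows from (5) and the Strichartz estimates (see [7, 13]):

- Mass is conserved, and so is $\|\nabla u\|_2^2+\frac12\int|u|^2m(D)|u|^2$ for $H^1$ solutions.
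- Regularity persists while the $L^4_{t,x}$ norm is finite.
- On compact intervals of existence, solutions depend continuously on $H^s$ data in $C_tH^s\cap L^4_{t,x}$.
- For $s>0$, the lifespan is bounded below in terms of $\|u_0\|_{H^s}$.
- Small $L^2$ data give global solutions with $\|u\|_{L^4_{t,x}}\lesssim\|u_0\|_2$.

A solution is called *smooth* if $u_0\in\bigcap_kH^k$.

We also use the embedding $V^2\subset U^4$ (see [8, §2]). Together with the Strichartz estimate, it says that if $f\in C(I;L^2)$ vanishes at the left endpoint of $I$, then
$$
\|e^{it\Delta}f(t)\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim\sup_{t_0<\dots<t_n\text{ in }I}\Big(\sum_k\|f(t_k)-f(t_{k-1})\|_2^2\Big)^{1/2}.\tag{6}
$$

Finally, put
$$Q_I(f_1,f_2,f_3,f_4)=\int_I\!\int m(D)(f_1\bar f_2)\,f_3\bar f_4\,dx\,dt .$$
This form is symmetric under exchange of the pairs $(f_1,f_2)$ and $(f_3,f_4)$. We usually omit $I$. No constant in Sections 3–5 depends on the time interval.

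## 3. Two multilinear estimates

Let $\mathcal W_N$ be the set of real measurable functions $w(t,x)$ with $|w|\le1$ and spatial Fourier support in $|\xi|\le N/8$. For band-limited $f\in C^1(I;L^2)$, define
$$\Phi_N(f)=\sup_{w\in\mathcal W_N}\Big|\operatorname{Im}\int_I\!\int w\,\bar f\,(i\partial_t+\Delta)f\,dx\,dt\Big|$$
and
$$[f]_{\le N}^2=\|f\|_{L^\infty_tL^2_x}^2+\Phi_N(f),\qquad
[f]_N^2=[f]_{\le N}^2+\|f\|_{L^4_{t,x}}^2+\sum_e\Phi_N(\Pi_{N,e}f).$$
The quantities $\Phi_N(f)$, $[f]_{\le N}^2$ and $[f]_N^2$ increase with $I$ and are subadditive when adjacent intervals are joined. For free waves, $\Phi_N=0$.

Define also
$$B_M(f,g)^2=\sup_{z\in\mathbb R^2}\int_I\!\iint\frac{M^2\,|f(t,y)|^2|g(t,x)|^2}{\langle M(x-y-z)\rangle^{2}}\,dx\,dy\,dt .$$
In each argument, $B_M$ is a translation-invariant seminorm that is monotone in the absolute value. Hence multiplication by bounded functions and spatial convolution with finite measures act boundedly on each argument.

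If $\hat f$ is supported in $|\xi|\le4M$, a reproducing formula and Cauchy–Schwarz give $|f|^2\lesssim M^2\langle M\cdot\rangle^{-2}*|f|^2$. Therefore
$$\sup_z\|f(\cdot-z)\,g\|_{L^2_{t,x}}\lesssim B_M(f,g).\tag{7}$$

**Lemma 4.** *Let $N\ge32M$. If $\hat f$ is supported in $|\xi|\le2M$ and $\hat g$ in $N/2\le|\xi|\le2N$, then*
$$B_M(f,g)\lesssim(M/N)^{1/2}[f]_{\le M}[g]_N .$$

*Proof.* It suffices to bound $B_M(f,h)$ for $h=\Pi_{N,e}g$. The four directions are alike, so take $e=e_1$.

Fix a real Schwartz function $\psi$ on $\mathbb R$ with $\int\psi^2=1$ and $\hat\psi$ supported in $[-\frac1{16},\frac1{16}]$. Then $\Psi(r)=\int_{-\infty}^r\psi^2$ takes values in $[0,1]$ and has Fourier support in $[-\frac18,\frac18]$. For $\zeta\in\mathbb R$, write $\theta=M(x_1-y_1-\zeta)$ and set
$$J(t)=\iint\Psi(\theta)\,|f(t,y)|^2|h(t,x)|^2\,dx\,dy .$$
We apply the identity
$$\partial_t|f|^2=-2\operatorname{div}\operatorname{Im}(\bar f\nabla f)+2\operatorname{Im}\big(\bar f(i\partial_t+\Delta)f\big)$$
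to $f$ and to $h$. This gives
$$J'=2M\iint\psi(\theta)^2\Big(|f(y)|^2\operatorname{Im}(\bar h\partial_1h)(x)-|h(x)|^2\operatorname{Im}(\bar f\partial_1f)(y)\Big)dx\,dy+\mathcal E,$$
where $\mathcal E$ contains the two source terms.

The weights in the source terms are $\int\Psi(\theta)|f(y)|^2dy$ and $\int\Psi(\theta)|h(x)|^2dx$. They lie in $\|f\|_{L^\infty L^2}^2\mathcal W_M$ and $\|h\|^2_{L^\infty L^2}\mathcal W_M$ respectively. Since $\mathcal W_M\subset\mathcal W_N$,
$$\sup_I|J|+\Big|\int_I\mathcal E\,dt\Big|\lesssim[f]_{\le M}^2[g]_N^2 .$$

For fixed $y$, the function $\psi(\theta)h$ has Fourier support in $\xi_1\ge N/4-M/16$. As $\psi$ is real, Plancherel gives
$$\int\psi(\theta)^2\operatorname{Im}(\bar h\partial_1h)\,dx=\operatorname{Im}\int\overline{\psi(\theta)h}\,\partial_1(\psi(\theta)h)\,dx\ge\Big(\frac N4-\frac M{16}\Big)\int\psi(\theta)^2|h|^2dx .$$
In the same way,
$$\Big|\int\psi(\theta)^2\operatorname{Im}(\bar f\partial_1f)\,dy\Big|\le\Big(2M+\frac M{16}\Big)\int\psi(\theta)^2|f|^2dy .$$
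Since $N/4-17M/8\ge N/8$, integrating $J'$ yields
$$\int_I\!\iint M^2\psi(\theta)^2|f(y)|^2|h(x)|^2\,dx\,dy\,dt\lesssim\frac MN[f]_{\le M}^2[g]_N^2,$$
uniformly in $\zeta$. To finish, average in $\zeta$, using
$$\langle X\rangle^{-2}\le\langle X_1\rangle^{-2}\lesssim\int_{\mathbb R}\psi(X_1-r)^2\langle r\rangle^{-2}dr\qquad(X\in\mathbb R^2).\qquad\square$$

Fix a base frequency $K\ge1$. A *block of frequency $N\ge K$* is a function with spatial Fourier support in $|\xi|\le4N$ and, if $N>K$, also in $|\xi|\ge N/4$.

**Lemma 5.** *Let $f_1,\dots,f_4$ be blocks of frequencies $N_1,\dots,N_4$, with decreasing rearrangement $N_{(1)}\ge\dots\ge N_{(4)}$. Then $Q(f_1,f_2,f_3,f_4)=0$ unless $N_{(2)}\ge N_{(1)}/32$.*

*Suppose further that $N_{(1)}\ge2^{14}K$ and that, for some numbers $\beta_j$,*
$$
\|f_j\|_{L^4_{t,x}}\lesssim\beta_j\ \text{ if }N_j>K,\qquad
B_{N_i}(f_i,f_j)\lesssim(N_i/N_j)^{1/2}\beta_i\beta_j\ \text{ if }N_j\ge32N_i.\tag{8}
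$$
*Then*
$$|Q(f_1,f_2,f_3,f_4)|\lesssim N_{(1)}^{-2}\prod_{j=1}^4N_j^{1/2}\beta_j .$$

No $L^4$ bound is required of a block of frequency $K$. This is what allows long time intervals.

*Proof.* The first assertion follows from the Fourier supports. Assume then that $N_{(2)}\ge N_{(1)}/32$. We must prove the bound $(N_{(3)}N_{(4)})^{1/2}N_{(1)}^{-1}\prod\beta_j$.

Call the two blocks of largest frequency *high* and the other two *low*. If $f_i$ is low and $f_j$ is high, then
$$\sup_z\|f_i(\cdot-z)f_j\|_{L^2_{t,x}}\lesssim(N_i/N_{(1)})^{1/2}\beta_i\beta_j.\tag{9}$$
When $N_j\ge32N_i$, this follows from (7) and (8). Otherwise $N_i\sim N_{(1)}$ and $N_i>K$, and it follows from the $L^4$ bounds.

If each of the pairs $(f_1,f_2)$ and $(f_3,f_4)$ contains a high block, use $|Q|\lesssim\|f_1f_2\|_{L^2}\|f_3f_4\|_{L^2}$ and (9). By symmetry, it remains to treat the case where $f_1$ and $f_2$ are low. Put $M=N_{(3)}$.

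*Case 1: $N_{(4)}\le M/32$.* The product $f_1\bar f_2$ has Fourier support in $M/8\le|\xi|\le5M$. On such functions $m(D)$ is convolution with a kernel of $L^1$ norm $O(1)$. Apply (9) to $(f_1,f_3)$ and to $(f_2,f_4)$.

*Case 2: $N_{(4)}\ge M/16$ and $N_{(2)}\ge32M$.* We may replace $m(D)$ by $m(D)P_{\le8M}$, whose kernel is bounded by
$$C\sum_{L\le8M}L^2\langle Lx\rangle^{-3}\lesssim M^2\langle Mx\rangle^{-2}.$$
Cauchy–Schwarz gives $|Q|\lesssim B_M(f_1,f_3)B_M(f_2,f_4)$. Since $M\sim N_1\sim N_2$, (8) applies.

*Case 3: $N_{(4)}\ge M/16$ and $N_{(2)}\le16M$.* Here $N_{(4)}\ge2^{-13}N_{(1)}>K$, so the four $L^4$ bounds suffice. $\square$

## 4. Long-time smoothing

In this section constants may depend on the quantities listed in Theorem 2.

### 4.1. Estimates on one interval

For a smooth solution $u$ on $I=[t_0,t_1]$, put
$$b_N=[P_Nu]_N,\qquad d_K=\Phi_K(P_{\le K}u),\qquad A(K)^2=\sum_{N>K}b_N^2 .$$
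By smoothness, $b_N$ decays faster than any power of $N$. Given a base frequency $K$, set
$$G_N=\Big(\frac KN\Big)^{1/2}+\sum_{K<M\le N}\Big(\frac MN\Big)^{1/2}b_M,\qquad
\Theta_N=\sum_{M\ge N/32}\Big(\frac NM\Big)^{1/2}b_MG_M^2 .$$
For $r\ge0$ and $L\ge2^{14}K$, the inequalities of Cauchy–Schwarz and Young give
$$
G_N^2\lesssim\frac KN+A(K)^2,\qquad
\sum_{N>L}N^{2r}\Theta_N^2\lesssim_r\sum_{N>L/32}N^{2r}b_N^2G_N^4.\tag{10}
$$

**Proposition 6.** *Suppose $d_K\le1$. For $N\ge2^{14}K$ and $L\ge2^{15}K$,*
$$\big\|P_N\big(u(t)-e^{i(t-t_0)\Delta}u(t_0)\big)\big\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim\Theta_N,\tag{11}$$
$$b_N\lesssim\|P_Nu(t_0)\|_2+\Theta_N,\tag{12}$$
$$d_L\lesssim\sum_{N\ge L/2}b_N\Theta_N.\tag{13}$$

*Proof.* Decompose $u$ into the blocks $P_{\le K}u$ and $P_Mu$, $M>K$. Mass conservation and $d_K\le1$ give $[P_{\le K}u]_{\le K}\lesssim1$. By Lemma 4, these blocks satisfy (8) with $\beta=1$ and $\beta=b_M$ respectively.

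Say that a further block $v$, of frequency $N\ge2^{14}K$, has *size* $\beta$ if (8) still holds when $v$ is added to this family with the number $\beta$. For such a block,
$$|Q(u,u,u,v)|\lesssim\beta\,\Theta_N.\tag{14}$$
Indeed, order the frequencies of the three blocks of $u$ as $M\ge M'\ge M''$. By Lemma 5 only $M\ge N/32$ contributes, and the coefficient is at most a constant times $(N/M)^{1/2}(M'/M)^{1/2}(M''/M)^{1/2}$. Summing gives (14).

We use two kinds of blocks $v$.

(A) Let $v=\sum_k1_{I_k}(t)e^{it\Delta}P_N\varphi_k$, with disjoint intervals $I_k\subset I$. Then $v$ has size $(\sum_k\|\varphi_k\|_2^2)^{1/2}$. To see this, apply the Strichartz estimate and Lemma 4 on each $I_k$, and sum the squares.

(B) Let $v=T_1(w\,T_2P_Nu)$, where $w\in\mathcal W_{2N}$ and $T_1,T_2$ are convolutions with measures of total variation $O(1)$. Then $v$ is a block of frequency $N$. It has size $b_N$, because these operations are bounded on $L^4$ and in each argument of $B_M$.

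By duality, (14) and (A) bound the $2$-variation of $e^{-it\Delta}P_Nu(t)$ in $L^2$ by $C\Theta_N$. Now (6) gives (11).

For $\Pi\in\{1,\Pi_{N,e}\}$ and $w\in\mathcal W_N$,
$$\iint w\,\overline{\Pi P_Nu}\;\Pi P_NF(u)=Q\big(u,u,u,P_N\Pi^*(w\,\Pi P_Nu)\big).$$
So (B) gives $\Phi_N(\Pi P_Nu)\lesssim b_N\Theta_N$. Together with (11),
$$b_N^2\lesssim(\|P_Nu(t_0)\|_2+\Theta_N)^2+b_N\Theta_N,$$
which implies (12).

Finally, let $P=P_{\le L}$ and $w\in\mathcal W_L$. Since $\bar uF(u)$ is real,
$$\operatorname{Im}\iint w\,\overline{Pu}\,PF(u)=\operatorname{Im}Q\big(u,u,u,P(wPu)-wu\big).$$
The operator $f\mapsto P(wPf)-wf$ annihilates $P_{\le L/4}u$. For $N\ge L/2$, it sends $P_Nu$ to a difference of two blocks of type (B). This proves (13). $\square$

### 4.2. Proof of Theorem 2

Assume first that $u$ is smooth. Let $j$ be an integer exceeding a sufficiently large constant $j_0$. All constants below are independent of $j$. Put $\eta=2^{-j^2}$, and let $K_0$ be the least dyadic number with $K_0\ge\Lambda\eta^{-1/\sigma}$. Then
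$$\sum_{N>K_0}\|P_Nu(t)\|_2^2\lesssim\eta^2\qquad(0\le t\le T).\tag{15}$$
Call an interval *$K$-good* if, on that interval, $d_K\le1$ and $A(K)^2\le\eta$.

**Step 1: an initial partition.** Fix a small constant $\varepsilon_0$. Split $[0,T]$ into $n_0\lesssim1+S$ intervals on each of which $\|u\|_{L^4_{t,x}}\le\varepsilon_0$. On each of them, the Strichartz estimates and (5) give
$$\|u\|_{L^4_tW^{\sigma,4}}+\|F(u)\|_{L^{4/3}_tW^{\sigma,4/3}}\lesssim\Lambda^\sigma .$$
By Hölder's inequality, $b_N\lesssim(\Lambda/N)^\sigma$ and $d_{K_0}\le C\varepsilon_0^4\le1$. Thus $A(K_0)^2\lesssim\eta^2$, and each interval is $K_0$-good.

Also, for $t_0\in I\subset[0,T]$ and any $L$, the Bernstein and Strichartz inequalities give
$$\|e^{i(t-t_0)\Delta}u(t_0)\|_{L^4(I\times\mathbb R^2)}\lesssim|I|^{1/4}L^{1/2}+(\Lambda/L)^\sigma .$$
This is small if $L$ is a large multiple of $\Lambda$ and $|I|\le c\Lambda^{-2}$. The usual continuity argument then gives $\|u\|_{L^4(I\times\mathbb R^2)}\le\varepsilon_0$. Hence $S\lesssim1+T\Lambda^2$.

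**Step 2: good intervals improve at higher frequency.** Let $I$ be $K$-good, with $K\ge K_0$. For $L\ge2^{14}K$, combine (10), (12), (15) and $A(L/32)\le1$ to get
$$A(L)\le C\eta+C\frac KL\,A(L/32).$$
Fix a dyadic $C_*\ge\max(C,2^{14})$ and put $A_k=A(C_*32^kK)$. Then $A_0\le1$ and $A_k\le C\eta+32^{-k}A_{k-1}$. By induction, $A_k\le2C\eta+2^{-k^2}$.

Set $R=C_*32^j$. Taking $k=j$ gives the first of the following bounds, and (13) and (10) give the second:
$$A(RK)^2\lesssim\eta^2,\qquad d_{RK}\lesssim A(K)^2\le\eta.\tag{16}$$

**Step 3: joining intervals.** Both quantities on the left in (16) are subadditive. Hence, if $j_0$ is large, any union of at most $2^{-j}\eta^{-1}=2^{j^2-j}$ consecutive $K$-good intervals is $RK$-good.

Choose $j>j_0$ minimal with $2^{j^3}\ge n_0$. Starting from the partition of Step 1, join intervals in this way $2j$ times. Since $2j(j^2-j)\ge j^3$, the whole interval $[0,T]$ is $K$-good for
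$$K=R^{2j}K_0\le2^{Cj^2}\Lambda\le C\Lambda\exp\big(C\log^{2/3}(2+S)\big).\tag{17}$$

**Step 4: smoothing.** Work on $[0,T]$ with this $K$, and put
$$Z^2=\sum_{N>K}(N/K)^{2s}b_N^2<\infty.$$
Split the sum at $L\ge2^{14}K$. By (10) and (12),
$$Z\le(L/K)^s+C\|u_0\|_{H^s}+C(K/L+\eta)Z .$$
Taking $L/K$ to be a large constant, and $j_0$ large, gives $Z\lesssim1$. By Cauchy–Schwarz, for $N>K$,
$$G_N^2\lesssim\frac KN\sum_{K\le M\le N}\Big(\frac MK\Big)^{1-2s}\lesssim\Big(\frac KN\Big)^a .$$
The last inequality uses exactly the conditions $a\le\min(2s,1)$ and $(s,a)\ne(\frac12,1)$.

Use (10) and (11) for $N>2^{14}K$, and mass conservation for smaller $N$. We obtain
$$\sum_{N\ge1}N^{2(s+a)}\|P_N\mathcal N\|_{L^\infty_tL^2_x}^2\lesssim K^{2(s+a)}(1+Z^2)\lesssim K^{2(s+a)}.\tag{18}$$
With (17), this proves (3) for smooth solutions.

For a general $H^s$ solution, approximate $u_0$ in $H^s$ by smooth data. The corresponding values of $\Lambda$ and $S$ converge. By Fatou's lemma, (18) persists with $K$ replaced by the right side of (17). This proves Theorem 2. $\square$

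By (18), the Littlewood–Paley series of $\mathcal N$ converges in $C([0,T];H^{s+a})$. This proves Theorem 1(a) for $(s,a)\ne(\frac12,1)$.

### 4.3. Proof of Corollary 3

By time reversal we may take $t\ge0$. Parts (i) and (ii) follow directly from Theorem 2. In (iii), $S$ is bounded independently of $T$, and so is $\Lambda$ by persistence of regularity.

In (iv) we have $m\ge0$. Energy conservation therefore makes $H^1$ solutions global and bounded in $H^1$. For $s\ge1$, apply (ii).

Now let $\frac12<s<1$. Take smooth data and $\sigma=s$. Writing $u=e^{it\Delta}u_0+\mathcal N$ in the conserved energy gives
$$\|\nabla\mathcal N(t)\|_2^2\le C\|u_0\|_4^4+2\big|\langle\nabla\mathcal N(t),\nabla e^{it\Delta}u_0\rangle\big|\lesssim1+\|\mathcal N(t)\|_{H^{2-s}}.$$
The constants depend on the data only through $\|u_0\|_{H^s}$. Interpolation with the mass gives $\Lambda\lesssim1+\sup_{[0,T]}\|\nabla\mathcal N\|_2$. Theorem 2 with $a=2-2s$ now yields
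$$\Lambda^2\lesssim\Lambda^{2-s}\exp\big(C\log^{2/3}(2+T\Lambda^2)\big).$$
Taking logarithms gives $\log\Lambda\lesssim\log^{2/3}(2+T)$.

By approximation and the local theory, every $H^s$ solution is global and obeys this bound. Theorem 2 with $a=1$ gives (4). $\square$

## 5. The point $(s,a)=(\frac12,1)$ when $2c_1+c_2=0$

In this case $m(p)=-c_1\cos2\theta_p$, where $\theta_p$ is the polar angle of $p$. Hence
$$|m(p)+m(q)|=2\,|c_1\cos(\theta_p+\theta_q)\cos(\theta_p-\theta_q)|\lesssim\frac{|p\cdot q|}{|p||q|}.\tag{19}$$

For a bounded interval $I$ and free waves $f_j=e^{it\Delta}g_j$, define $\mathcal T_I$ by
$$\langle\mathcal T_I(g_1,g_2,g_3),g_4\rangle=\tfrac12\big(Q_I(f_1,f_2,f_3,f_4)+Q_I(f_3,f_2,f_1,f_4)\big).$$
In this section $K=1$, and $P_1$ means $P_{\le1}$. We claim that if each $g_j$ lies in the range of $P_{N_j}$, then
$$|\langle\mathcal T_I(g_1,g_2,g_3),g_4\rangle|\lesssim\frac{N_{(4)}}{N_{(1)}}\prod_j\|g_j\|_2.\tag{20}$$

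We may assume $N_{(2)}\ge N_{(1)}/32$. If $N_{(1)}<2^{14}$, the claim follows from the Strichartz estimate. Otherwise, if $N_{(3)}\le16N_{(4)}$, it follows from Lemmas 4 and 5.

Suppose then that $N_{(3)}\ge32N_{(4)}$. The four frequencies form a parallelogram $\xi+p,\ \xi,\ \xi+q,\ \xi+p+q$. By (19), the symbol of the form satisfies
$$\Big|\tfrac12\big(m(p)+m(q)\big)\int_Ie^{2it\,p\cdot q}\,dt\Big|\lesssim\frac1{|p||q|}.$$
The vertex of lowest frequency is joined to two of the other three vertices by sides of lengths $|p|$ and $|q|$. Hence $|p||q|\gtrsim N_{(2)}N_{(3)}$. Apply Young's inequality with the two lowest-frequency $\hat g_j$ in $L^1$ and the others in $L^2$. This costs a factor $N_{(3)}N_{(4)}$, and (20) follows.

Now let $g_1,g_2,g_3$ be arbitrary with $\|g_j\|_{H^{1/2}}=1$, and put $\gamma_N=N^{1/2}\sum_{j}\|P_Ng_j\|_2$. By (20),
$$N^{3/2}\sup_I\|P_N\mathcal T_I(g_1,g_2,g_3)\|_2\lesssim\sum_{M\ge N/32}\Big(\frac NM\Big)^{3/2}\gamma_M\sum_{M''\le M'}\Big(\frac{M''}{M'}\Big)^{1/2}\gamma_{M'}\gamma_{M''}.$$
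Young's inequality for sequences and homogeneity give
$$\Big(\sum_{N\ge1}N^3\sup_I\|P_N\mathcal T_I(g_1,g_2,g_3)\|_2^2\Big)^{1/2}\lesssim\prod_{j=1}^3\|g_j\|_{H^{1/2}}.\tag{21}$$

Let $u$ be an $H^{1/2}$ solution on $[0,T]$. By (5) and the Strichartz estimates,
$$d\mu(\tau)=u_0\,\delta_0-ie^{-i\tau\Delta}F(u(\tau))\,d\tau$$
is an $H^{1/2}$-valued measure of finite total variation. Since $u(t)=e^{it\Delta}\mu([0,t])$, Fubini's theorem gives
$$e^{-it\Delta}\mathcal N(t)=-i\iiint_{[0,t]^3}\mathcal T_{[\max_j\tau_j,\,t]}\big(d\mu(\tau_1),d\mu(\tau_2),d\mu(\tau_3)\big).$$
By (21) and Minkowski's inequality, $\sum_NN^3\|P_N\mathcal N\|^2_{L^\infty_tL^2_x}<\infty$. Thus $\mathcal N\in C([0,T];H^{3/2})$, and Theorem 1(a) is proved. $\square$

## 6. Proof of Theorem 1(b)

Write $u_g$ for the solution with datum $g$, and $\mathcal N[g]$ for its nonlinear part. Put $r=s+a$. Let $\mathcal U$ be an open ball about $0$ in $H^s$, small enough for the small-data theory. The sets
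$$E_n=\Big\{g\in\mathcal U:\ \sup_{0\le t\le1/n}\|\mathcal N[g](t)\|_{H^r}\le n\Big\}$$
are translation invariant. They are closed in $\mathcal U$, by continuous dependence and lower semicontinuity of the norm.

By Baire's theorem it suffices to show that each $E_n$ has empty interior. Suppose that $E_n$ contains a ball with centre $f$ and radius $\rho$. We show that $(s,a)$ must then be admissible.

**Step 1: the ball may be centred at $0$.** Let $\|g\|_{H^s}<\rho$, and let a superscript $y$ denote spatial translation by $y$. Then $g+f^y\in E_n$.

As $|y|\to\infty$, we have $u_g\overline{u_f^y}\to0$ in $L^2_{t,x}$. Also $u_f^y\,m(D)|u_g|^2$ and $u_g\,m(D)|u_f^y|^2$ tend to $0$ in $L^{4/3}_{t,x}$. Hence
$$\|F(u_g+u_f^y)-F(u_g)-F(u_f^y)\|_{L^{4/3}_{t,x}}\to0 .$$
The Strichartz estimates and smallness give $u_{g+f^y}-u_g-u_f^y\to0$ in $L^\infty_tL^2_x$. Therefore $\mathcal N[g+f^y](t)\rightharpoonup\mathcal N[g](t)$ in $L^2$, and so $g\in E_n$.

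**Step 2: $a\le2s$.** Let $g$ be a Gaussian. Since $m\not\equiv0$, we have $F(g)\neq0$. So there are $t_0>0$ and $M\in2^{\mathbb Z}$ with
$$P_M\int_0^{t_0}e^{i(t_0-t)\Delta}F(e^{it\Delta}g)\,dt\ne0 .$$
By the Strichartz estimates, $\mathcal N[\varepsilon g](t_0)$ differs from its cubic term by $O(\varepsilon^5)$ in $L^2$. Thus $\|P_M\mathcal N[\varepsilon g](t_0)\|_2\gtrsim\varepsilon^3$ for small $\varepsilon$.

Take $\varepsilon=cN^{-s}$ with $c$ small, so that $g_N=\varepsilon Ng(N\cdot)$ lies in $E_n$. The scaling symmetry of (1) gives, for large $N$,
$$n\ge\|\mathcal N[g_N](t_0N^{-2})\|_{H^r}\gtrsim N^{r-3s}.$$
Hence $a\le2s$.

**Step 3: a fast wave crossing a fixed profile.** Fix a unit vector $\omega$ and $\tau>0$. Fix $\phi,\psi$ with Fourier transforms in $C_c^\infty$ and $\|\phi\|_{H^s}=\|\psi\|_2=\rho/3$. Put
$$g=\phi+N^{-s}e^{iN\omega\cdot x}\psi,\qquad \ell=e^{it\Delta}\phi,\qquad v=e^{it\Delta}(e^{iN\omega\cdot x}\psi),\qquad z=\ell+N^{-s}v .$$
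For large $N$ we have $g\in E_n$.

The data $g$ are bounded, uniformly in $N$, in the Banach algebra $H^s\cap\mathcal FL^1$. On this algebra $m(D)$ is bounded and $e^{it\Delta}$ is an isometry. Picard iteration there gives, for small $t$ and uniformly in $N$,
$$\mathcal N[g](t)=-i\int_0^te^{i(t-t')\Delta}F(z(t'))\,dt'+O_{H^s}(t^2).$$
Take $t=\tau/N$ and pair with $v(t)$. For large $N$, the Fourier supports leave only three terms:
$$i\langle\mathcal N[g](t),v(t)\rangle=N^{-s}\big(Q(\ell,\ell,v,v)+Q(v,\ell,\ell,v)\big)+N^{-3s}Q(v,v,v,v)+O(N^{-2-s}),$$
where $Q=Q_{[0,\tau/N]}$.

By Galilean invariance, $|v(t,x)|=|(e^{it\Delta}\psi)(x-2Nt\omega)|$. In particular $Q(v,v,v,v)=O(1/N)$. On the Fourier support of $v\bar\ell$ we have $m=m(\omega)+O(1/N)$. Rescaling time by $N$, we obtain
$$\lim_{N\to\infty}iN^{s+1}\langle\mathcal N[g](\tau/N),v(\tau/N)\rangle=\int|\psi(x)|^2\int_0^\tau W(x+2\tau'\omega)\,d\tau'\,dx,\tag{22}$$
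where
$$W=\big(m(D)+m(\omega)\big)|\phi|^2$$
is bounded and continuous. On the other hand, $g\in E_n$ implies
$$|\langle\mathcal N[g](\tau/N),v(\tau/N)\rangle|\le(1+o(1))\,nN^{-r}\|\psi\|_2.\tag{23}$$

**Step 4: $a\le1$.** If $a>1$, then (23) shows that the right side of (22) vanishes for all $\tau$ and $\psi$. Hence $W=0$. But if $\omega$ is chosen with $m(\omega)\ne0$, then
$$\hat W(\lambda\omega)=2m(\omega)\widehat{|\phi|^2}(\lambda\omega)\ne0$$
for small $\lambda>0$, and $\hat W$ is continuous away from $0$. This is a contradiction.

**Step 5: the point $(s,a)=(\frac12,1)$.** Take $\omega=e_1$ in (22) and (23). Let $|\psi|^2$ concentrate at the point $(-\tau,0)$, keeping $\|\psi\|_2=\rho/3$. This gives
$$\Big|\int_{-\tau}^{\tau}W(x_1,0)\,dx_1\Big|\le6n/\rho\qquad\text{for all }\tau>0 .$$
Let $\gamma(x_1)=e^{-x_1^2}$. Each function $\gamma(\cdot/\lambda)$ is an average of indicator functions of symmetric intervals. So the same bound holds for
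$$\int\gamma(x_1/\lambda)W(x_1,0)\,dx_1=\frac1{(2\pi)^2}\int\hat\gamma(\xi_1)\,\hat W(\xi_1/\lambda,\xi_2)\,d\xi .$$
As $\lambda\to\infty$, dominated convergence shows that this tends to
$$\big(m(e_2)+m(e_1)\big)\int|\phi(x_1,0)|^2dx_1=(2c_1+c_2)\int|\phi(x_1,0)|^2dx_1 .$$
If $2c_1+c_2\neq0$, homogeneity yields
$$\|\phi(\cdot,0)\|_{L^2(\mathbb R)}\lesssim\|\phi\|_{H^{1/2}(\mathbb R^2)}\qquad\text{whenever }\hat\phi\in C_c^\infty.$$
Testing on products $\phi_1(x_1)\phi_2(x_2)$ with $\phi_1$ fixed would give $H^{1/2}(\mathbb R)\subset L^\infty(\mathbb R)$, which is false. Hence $2c_1+c_2=0$.

Steps 2, 4 and 5 show that $(s,a)$ is admissible. This proves Theorem 1(b). $\square$
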